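\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\frec}{f_{\mathrm{rec}}}
\newcommand{\ffr}{f_{\mathrm{fr}}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\se}{\mathsf e}
\newcommand{\sa}{\mathsf a}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{Large-Data Well-Posedness for a Rigid Body of General Shape in a Rarefied Gas}
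\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a rigid body that translates and rotates freely in a rarefied gas in $\R^3$ and reflects the molecules diffusely. The body may be any $C^{1,1}$ solid, convex or not, or any convex solid, with edges and corners allowed. For a collisionless gas we prove that every initial density bounded by a Gaussian gives a unique global solution. No smallness, symmetry or regularity of the data is required. For the cutoff Boltzmann equation, with arbitrarily large data of bounded variation in space, we prove local existence, uniqueness among all solutions bounded by a Gaussian, Lipschitz dependence on the data, and continuation for as long as such a bound persists. The earlier uniqueness theorems for these coupled systems are one-dimensional.

\medskip\noindent
\textbf{Keywords:} gas-body interaction, free boundary, Boltzmann equation, free molecular flow, uniqueness, bounded variation.
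\end{abstract}

\maketitle

\section{Introduction}

This paper establishes well-posedness for the motion of a free rigid body through a rarefied gas in three dimensions. The body is pushed and turned by the molecules that strike it, and it re-emits them from a surface whose position is one of the unknowns. A molecule can return to the surface any number of times, so the drag depends on the whole past of the motion.

Let $K\subset\R^3$ be the reference shape, with centre of mass at the origin. At time $t$ the point $y\in K$ is at $\chi(t,y)=X(t)+R(t)y$, where $R(t)\in SO(3)$. We write $V=\dot X$ and $\dot Ry=\omega\times Ry$, so the velocity field of the body is $u=V+\omega\times(x-X)$. The gas fills the complement $\Omega_t$ of the body, and its density solves
\begin{equation}\label{gas}
\partial_tf+v\cdot\nabla_xf=Q(f,f),\qquad f(0)=f_0,
\end{equation}
where
\[
Q(f,f)=\int_{\R^3}\!\int_{S^2}B(v-v_*,\sigma)\big(f(v')f(v_*')-f(v)f(v_*)\big)\,d\sigma\,dv_*,\qquad v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma .
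\]
The collisionless gas is the case $B\equiv0$. On the wall, let $n$ be the unit normal pointing into the gas, and put $w=v-u$ and $w_n=w\cdot n$. We write $f^+$ for the trace on $\{w_n>0\}$ and $f^-$ for the trace on $\{w_n<0\}$. Diffuse reflection means
\begin{equation}\label{bc}
f^+=Mj,\qquad M=\frac1{2\pi}e^{-|w|^2/2},\qquad j=\int_{w_n<0}f^-|w_n|\,dv .
\end{equation}
Since $\int_{w_n>0}Mw_n\,dv=1$, there is no net mass flux through the wall. The body has mass $m_0$ and inertia tensor $I=RI_0R^T$. It obeys
\begin{equation}\label{newton}
m_0\dot V=F(t,X,R)+G,\qquad \frac d{dt}(I\omega)=F_\rot(t,X,R)+G_\rot ,
\end{equation}
with prescribed initial values $X_0,R_0,V_0,\omega_0$. Here $F,F_\rot$ are an external force and torque, and the gas contributes
\begin{equation}\label{drag}
G=-\int_{\partial\Omega_t}\!\int_{\R^3}w\,w_nf\,dv\,dS,\qquad
G_\rot=-\int_{\partial\Omega_t}\!\int_{\R^3}\big((x-X)\times w\big)w_nf\,dv\,dS .
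\end{equation}

The mathematical study of such systems goes back to Caprino, Marchioro and Pulvirenti \cite{CMP}, who found that recollisions make the approach to the terminal velocity algebraic. Diffuse and mixed reflection, other shapes and the effect of a wall were treated in \cite{ACMP,CS,Cav,SR,Ko}; see also the book \cite{BCM}. These works concern a collisionless gas, a body moving along a line, and data close to a steady motion. They construct solutions by compactness and leave uniqueness open. Freely moving bodies of general shape have been studied numerically \cite{DM,STKH}, and gases around obstacles with prescribed motion are considered in \cite{ChS}.

We know of two uniqueness theorems for the coupled problem with diffuse reflection. Iatcenko and Sun \cite{IS} proved uniqueness for an infinite plate in a collisionless gas, and named higher dimensions and collisions as the next questions. Chang, Duan and Liu \cite{CDL} recently proved global well-posedness for a one-dimensional piston in a Boltzmann gas, for small perturbations of a Maxwellian with weighted $W^{1,p}$ regularity. They list the infinite gas and the multi-dimensional problem as directions for extension.

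We treat the three-dimensional problem with rotation, for data of any size. The assumptions \ref{a0}--\ref{a3} and the notion of solution are given in Section~\ref{sec:ref}. They allow all $C^{1,1}$ bodies, all convex bodies, and all initial densities bounded by a Gaussian in $v$.

\begin{thm}\label{thm:free}
Assume \ref{a0}--\ref{a2} and let $B\equiv0$. For every initial position and velocity of the body, the system \eqref{gas}--\eqref{drag} has exactly one solution on $[0,\infty)$.
\end{thm}

With collisions we ask the data to have bounded variation in $x$. Densities are always extended by zero into the body. With $\jx=(1+|x|^2)^{1/2}$, put
\[
\cN_\beta(f)=\int_{\R^6} e^{-\jx+\beta|v|^2/2}\,|\nabla_xf| ,
\]
where $|\nabla_xf|$ is the variation measure.

\begin{thm}\label{thm:boltz}
Assume \ref{a0}--\ref{a3}, and let $\cN_{\beta}(f_0)<\infty$ for some $\beta>0$. For every initial position and velocity of the body the following hold.
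\begin{enumerate}[label=(\alph*),leftmargin=*]
\item There is a solution on a maximal interval $[0,T^*)$, with $T^*>0$. Every other solution is a restriction of it.
\item If $T^*<\infty$, then $e^{\beta'|v|^2}f$ is unbounded on $[0,T^*)$ for every $\beta'>0$.
\item Let $0<\beta\le1/8$. Suppose two solutions on $[0,T]$ satisfy $f_i\le Ae^{-\beta|v|^2}$ and $\cN_\beta(f_i(0))+|X_i|+|V_i|+|\omega_i|\le A$. Put $\delta=|X_1-X_2|+|R_1-R_2|+|V_1-V_2|+|\omega_1-\omega_2|$. Then for $t\le T$,
\[
\delta(t)+\int e^{-\jx}|f_1-f_2|(t)\le C_{T,A,\beta}\Big(\delta(0)+\int e^{-\jx+\beta|v|^2/2}|f_1-f_2|(0)\Big).
\]
\end{enumerate}
\end{thm}

As in \cite{IS}, uniqueness is deduced from Lipschitz dependence of the drag on the motion. Comparing two motions costs one spatial derivative of the density, and the density jumps along every trajectory that grazes the body; see \cite{Kim} for fixed domains. The natural regularity is therefore bounded variation. It was proved for fixed $C^2$ domains by Guo, Kim, Tonon and Trescases \cite{GKTT}, by removing a neighbourhood of the singular set and using the smallness of the set of quickly returning molecules. Both ideas reappear below. Our wall has merely bounded acceleration and may have edges, so we measure the singular set in a different way. A nearly grazing line must spend a definite time in a thin region of phase space, and this bounds the jumps by the \emph{integral} of the curvature (Lemma~\ref{lem:shadow}). That bound survives when edges form.

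For the rough data of Theorem~\ref{thm:free} the density has no derivative to spend. We apply the same estimates to the adjoint problem, whose data are regular. Global existence requires a bound on the flux $j$ that does not involve the acceleration of the body, because the acceleration is itself of the size of $j$. We get one from the entropy produced at the wall.

We note three limits of the results. First, the reflection is purely diffuse, and we prove nothing about specular or Maxwell conditions. Second, re-entrant edges and bodies of zero thickness are excluded, as are the polynomial velocity tails allowed in \cite{IS}. Third, we do not claim $T^*=\infty$ in Theorem~\ref{thm:boltz}. For large data this is not known even without a body.

Section~\ref{sec:ref} lists the assumptions and rewrites the gas problem along trajectories. Section~\ref{sec:bounds} proves $L^1$ and variation bounds for a prescribed motion. Uniqueness is proved in Section~\ref{sec:uniq} and existence in Section~\ref{sec:exist}.

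\section{Assumptions and Reformulations}\label{sec:ref}

\subsection{Main Assumptions}

\begin{enumerate}[label=\textbf{(A\arabic*)},start=0,leftmargin=*]
\item\label{a0} \emph{The body.} We have $m_0>0$, $I_0$ is positive definite, and $K=\{d\le0\}\ne\emptyset$. Here $d$ is Lipschitz and $d+C_0|y|^2$ is convex for some $C_0$. For some $r_0>0$ the set $\{d\le r_0\}$ is compact, and there is a field $N\in C_c^\infty(\R^3;\R^3)$ with $N\cdot\nabla d\ge1$ a.e.\ on $\{|d|<r_0\}$.
\item\label{a1} \emph{The external forces.} $F$ and $F_\rot$ are measurable in $t$, bounded at $X=0$, and Lipschitz in $(X,R)$ uniformly in $t$.
\item\label{a2} \emph{The gas.} $0\le f_0\le A_0e^{-\beta_0|v|^2}$ for some $A_0,\beta_0>0$.
\item\label{a3} \emph{The collisions.} $B(z,\sigma)\ge0$ depends only on $|z|$ and $z\cdot\sigma$, and $\int_{S^2}B\,d\sigma\le C(|z|+|z|^{-\alpha})$ for some $0\le\alpha<3$.
\end{enumerate}

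For a $C^{1,1}$ body, \ref{a0} holds with a truncated signed distance as $d$. For a convex body containing $0$ in its interior, take the Minkowski functional minus one, and $N=2y$ near $\partial K$. Finite cylinders and convex polyhedra are thus included. Assumption \ref{a3} covers hard spheres and all hard and soft potentials with angular cutoff.

In coordinates that straighten $N$, the surface $\partial K$ is locally a Lipschitz graph. We fix finitely many such flow boxes and use them as charts. At almost every $y\in\partial K$ there is an outer normal $\nu(y)$, and $n=R\nu$. At such a point, any limit $\xi$ of gradients of $d$ satisfies $N\cdot\xi\ge1$ and $d(y')\ge\xi\cdot(y'-y)-C_0|y'-y|^2$. Hence $\xi$ is a positive multiple of $\nu$, and
\begin{equation}\label{ext}
N(y)\cdot\nu(y)\ge c>0,\qquad \nu(y)\cdot(y'-y)\le C|y'-y|^2\quad\text{for all }y'\in K .
\end{equation}

\subsection{Reformulation of the Model}

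\subsubsection{Flights}
Fix $T>0$. Let $\cA_L$ be the class of motions $q=(X,R)$ on $[0,T]$ for which $X,V,\omega,\dot V,\dot\omega$ are bounded by $L$. We describe the wall in body coordinates $p=(t,y)\in\Sigma=(0,T)\times\partial K$, and set
\[
D=\partial_t+v\cdot\nabla_x,\qquad dp=dt\,dS(y),\qquad \Gamma^\pm=\{(p,v):\pm w_n>0\},\qquad d\gamma=|w_n|\,dp\,dv .
\]
For fixed $v$, the line $s\mapsto x+sv$ that meets the wall at $p$ has the label $x=\Psi(p):=\chi(p)-tv$. The map $\Psi$ is Lipschitz, with Jacobian $|w_n|$. By the area formula, almost every line meets the wall finitely often, and only at points where $n$ exists and $w_n\neq0$.

The part of such a line that lies in the gas is a finite union of intervals, which we call \emph{flights}. A flight starts at time $0$ or on $\Gamma^+$, and it ends at time $T$ or on $\Gamma^-$. At either end on the wall, $d\gamma$ is the Lebesgue measure of the labels $(x,v)$. Integration along flights therefore gives
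\begin{equation}\label{green}
\frac d{dt}\int_{\Omega_t}\!\int g\,dv\,dx=\int_{\partial\Omega_t}\!\int g\,w_n\,dv\,dS+\int_{\Omega_t}\!\int Dg\,dv\,dx .
\end{equation}

\begin{definition}
A \emph{solution} on $[0,T]$ is a motion with Lipschitz $V,\omega$, together with a density satisfying $0\le f\le Ae^{-\beta|v|^2}$ for some $A,\beta>0$. We require that $f$ be absolutely continuous with $Df=Q(f,f)$ on almost every flight, that its end values satisfy the initial condition and \eqref{bc}, and that \eqref{newton} hold for almost every $t$. A solution on $[0,T^*)$ is a solution on each $[0,T]$ with $T<T^*$.
\end{definition}

A molecule can return quickly only if it is nearly grazing.

\begin{lem}\label{lem:return}
Suppose a flight of duration $\tau$ starts and ends on the wall. Let $\varpi$ be the oscillation of $(V,\omega)$ during the flight. Then $|w_n|\le C\jv^2(\tau+\varpi)$ at both ends, where $C$ depends only on the constants in \ref{a0} and on $\sup(|V|+|\omega|)$.
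\end{lem}

\begin{proof}
We may assume $\tau\le1$. The position $y(s)=R^T(x(s)-X)$ in the body frame is then bounded during the flight, and $\dot y=R^Tw$. So $|\dot y|\le C\jv$, and the oscillation of $\dot y$ is at most $C\jv(\tau+\varpi)$. Insert the two end points, in either order, into \eqref{ext} and divide by $\tau$.
\end{proof}

For $q\in\cA_L$ this gives $\tau\ge|w_n|/(C\jv^2)$. We use it together with the bound
\begin{equation}\label{slab}
\int_{\R^3}\jv^ke^{-c|v|^2}\exp\Big(-\frac{\lambda|w_n|}{C\jv^2}\Big)dv\le\frac{C'}\lambda ,
\end{equation}
which holds uniformly on $\Sigma$. To see it, integrate first in the direction of $n$ on each shell $l-1\le|v|\le l$, and then sum over $l$.

\subsubsection{The gas problem for a prescribed motion}
Fix $0<\beta\le1/8$. To treat \eqref{bc} and its adjoint together, we consider wall laws
\begin{equation}\label{law}
g^+=\se\,j,\qquad j=Jg:=\int_{w_n<0}\sa\,g^-|w_n|\,dv ,
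\end{equation}
where $(\se,\sa)$ is either the \emph{direct} pair $(M,1)$ or the \emph{adjoint} pair $(e^{-2\beta|v|^2},e^{2\beta|v|^2}M)$. In both cases $\se$ and $\sa$ are nonnegative functions of $(u,v)$. For bounded $u$ they satisfy
\[
\se+|\nabla_u\se|\le Ce^{-2\beta|v|^2},\qquad \sa+|\nabla_u\sa|\le C .
\]

Let $t_b$ be the starting time of the flight through $(t,x,v)$, and let $p_b$ be its starting point if that is on the wall. The solution of $Dg=S$, $g(0)=g_0$, $g^+=\se j$ is
\begin{equation}\label{T}
\cT[g_0,S,j](t,x,v)=\int_{t_b}^tS(s,x-(t-s)v,v)\,ds+
\begin{cases}g_0(x-tv,v),&t_b=0,\\ \se(p_b,v)\,j(p_b),&t_b>0.\end{cases}
\end{equation}
Given caps $0\le\Phi(t,v)\le Ae^{-\beta|v|^2}$ and $0<A_1\le A$, put $\Pi g=\min\{g_+,\Phi\}$ and $\Pi j=\min\{j_+,A_1\}$. For $0\le g_0\le Ae^{-\beta|v|^2}$, the \emph{truncated problem} is
\begin{equation}\label{trunc}
g=\cT[g_0,Q(\Pi g,\Pi g),\Pi j],\qquad j=Jg .
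\end{equation}
The density of any solution solves \eqref{trunc} for the direct pair, with $\Phi=Ae^{-\beta|v|^2}$ and $A_1=A$, once $\beta$ is small and $A$ is large.

\subsubsection{Functions of bounded variation}
We use the following facts from \cite[Chapter 3]{AFP}.
\begin{enumerate}[label=(B\arabic*),leftmargin=*]
\item\label{b1} The variation with a continuous positive weight is lower semicontinuous under $L^1_{\rm loc}$ convergence. The weighted variation in a given direction is the limit of the weighted $L^1$ norms of the difference quotients, for the weights used below, and it is always at most their lower limit.
\item\label{b2} A $BV$ function on a Lipschitz domain has a trace. Composition with a $C^1$ diffeomorphism preserves $BV$, obeys the chain rule, and commutes with taking traces.
\item\label{b3} The restriction of a $BV$ function to almost every line of a given direction is $BV$. The variations of these restrictions integrate to the variation of the directional derivative. Their limits at transversal crossings of the boundary are given by the trace.
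\end{enumerate}

\section{Preliminary Bounds}\label{sec:bounds}

In this section $q\in\cA_L$ is fixed. Constants $C$ may depend on $T,L,A,\beta$ and on the constants in the assumptions. They do not depend on the large parameter $\lambda$ below unless we write $C_\lambda$. The signs $\int$ and $\iint$ without a domain stand for integrals in $(x,v)$ and $(t,x,v)$.

\subsection{Integral bounds}
If $|g_1|,|g_2|\le Ae^{-\beta|v|^2}$ and $0\le b\le\beta/2$, then
\begin{gather}
|Q(g_1,g_1)|\le CA^2\jv e^{-\beta|v|^2},\label{Q1}\\
\int_{\R^3} e^{b|v|^2}|Q(g_1,g_1)-Q(g_2,g_2)|\,dv\le CA\int_{\R^3}\jv e^{b|v|^2}|g_1-g_2|\,dv .\label{Q2}
\end{gather}
Both follow from $|v'|^2+|v_*'|^2=|v|^2+|v_*|^2$ and the bound $\int\!\!\int Be^{-\beta|v_*|^2/2}d\sigma\,dv_*\le C\jv$. For \eqref{Q2} one also exchanges the pre- and postcollisional variables.

To absorb the factor $\jv$ we use a Gaussian weight that decreases in time, as in \cite{Uk}. For $0<b\le\beta/4$ and $\lambda\ge1+T/b$, set
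\[
\mu=\exp\big(-\lambda t-\jx+b(2-t/T)|v|^2\big),\qquad \rho=\tfrac12\big(\lambda+b|v|^2/T\big),\qquad \|\zeta\|=\int_\Sigma e^{-\lambda t}|\zeta|\,dp .
\]
We take $b=\beta/4$ unless another value is specified. Then
\begin{equation}\label{weight}
D\mu\le-\rho\mu,\qquad \jv\le C\lambda^{-1/2}\rho,\qquad \|Jg\|\le C\int_{\Gamma^-}\mu|g|\,d\gamma .
\end{equation}

\begin{lem}\label{lem:L1}
Let $g$ have bounded variation on almost every flight, with initial value $g_0$. Let $Dg=S$ in the gas, where $S$ is a function or a measure. Suppose that $|g^+||w_n|\le\zeta(p)\jv^2e^{-\beta|v|^2}$ on $\Gamma^+$. Put $\cI=\int\mu|g_0|+\iint\mu|S|$. Then
\begin{gather}
\sup_t\int\mu|g(t)|+\iint\rho\mu|g|+\int_{\Gamma^+}\mu|g|\,d\gamma\le2\cI+C\|\zeta\|,\label{L1a}\\
\int_{\Gamma^-}\mu|g|\,d\gamma\le\cI+C\lambda^{-1}\|\zeta\| .\label{L1b}
\end{gather}
The same holds, with the same constants, on any shorter interval $[0,t]$.
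\end{lem}

\begin{proof}
On each flight $D(\mu|g|)+\rho\mu|g|\le\mu|S|$. Also $\int_{\Gamma^+}\mu|g|\,d\gamma\le C\|\zeta\|$, because $\mu\le e^{-\lambda t+\beta|v|^2/2}$. Integration over all flights gives \eqref{L1a}.

On a flight of duration $\tau$ from $\Gamma^+$ to $\Gamma^-$, the starting value of $\mu|g|$ reaches the end multiplied by at most $e^{-\lambda\tau/2}$. By Lemma~\ref{lem:return} and \eqref{slab}, these starting values contribute at most $C\lambda^{-1}\|\zeta\|$. The initial data and the source contribute at most $\cI$. This gives \eqref{L1b}.
\end{proof}

\begin{prop}\label{prop:fixed}
The truncated problem has a unique solution, and $|g|\le C\jv e^{-\beta|v|^2}$. If $B\equiv0$, the untruncated equation $j=J\cT[g_0,0,j]$ has a unique solution in $L^1(\Sigma)$, and $0\le j\le C$.
\end{prop}

\begin{proof}
Consider the map
\begin{equation}\label{iter}
(g,j)\mapsto(\tilde g,J\tilde g),\qquad \tilde g=\cT[g_0,Q(\Pi g,\Pi g),\Pi j].
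\end{equation}
By \eqref{Q1}, $|\tilde g|\le C\jv e^{-\beta|v|^2}$. Take two inputs whose difference is $(g,j)$. By \eqref{Q2} and \eqref{weight}, Lemma~\ref{lem:L1} applies to the difference of the outputs with $\cI\le C\lambda^{-1/2}\iint\rho\mu|g|$ and $\zeta=C|j|$. So \eqref{iter} has Lipschitz constant $C\lambda^{-1/4}$ in the norm $\lambda^{-1/4}\iint\rho\mu|g|+\|j\|$. It is a contraction for large $\lambda$.

If $B\equiv0$, the affine map $j\mapsto J\cT[g_0,0,j]$ preserves positivity. By \eqref{L1b} it is a contraction for $\|\cdot\|$. It is also a contraction for $\operatorname{ess\,sup}e^{-\lambda t}|j|$, by Lemma~\ref{lem:return} at the end of each flight and \eqref{slab}.
\end{proof}

In particular, when $B\equiv0$ the Gaussian bound in the definition of a solution follows from \ref{a2} and integrability of $j$.

\subsection{Grazing trajectories}
In this subsection $\partial K$ is smooth, with second fundamental form $\II$. The constants will not depend on a pointwise bound for $\II$, although the required smallness of $\eps$ will.

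Fix $v$. Call a point $(t,x)$ \emph{singular} in either of two cases: it lies on the wall and has $w_n=0$; or its flight, traced backwards, first meets the wall at a point where $w_n=0$. The other points of the gas, and the other wall points with $w_n<0$, are \emph{regular}. Call a point \emph{$\eps$-bad} if it is within distance $\eps$ of a singular point.

\begin{lem}\label{lem:shadow}
There are functions $\Lambda_\eps(v)\ge0$ with the following properties. For each $v$ and all small $\eps$,
\[
\sup_t\big|\{x\in\Omega_t:(t,x)\text{ is $\eps$-bad}\}\big|+\int_{\{p\text{ is $\eps$-bad},\ w_n<0\}}|w_n|\,dp\le C\Lambda_\eps(v).
\]
Moreover, $\Lambda=\liminf_{\eps\to0}\Lambda_\eps/\eps$ satisfies
\begin{equation}\label{shadow}
\int_{\R^3}e^{-c|v|^2}\Lambda(v)\,dv\le C_c\int_{\partial K}(1+|\II|)\,dS\qquad\text{for every }c>0 .
\end{equation}
\end{lem}

\begin{proof}
Let $h(t,x)$ be the signed distance to the wall, positive in the gas. Near the wall we have
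\[
|\nabla h|=1,\qquad Dh=(v-u)\cdot\nabla h,\qquad |D^2h|\le\kappa\jv^2,\quad\text{where }\kappa=C(1+|\nabla^2h|).
\]
The function $\kappa$ is continuous, and equals $C(1+|\II|)$ on the wall. With $C_1$ to be chosen, put
\begin{gather*}
\mathcal G_\eps=\big\{(s,x):\ 0\le s\le T,\ |h|\le C_1\jv^2\eps,\ |Dh|\le C_1\jv^2\sqrt{\kappa\eps}\big\},\\
\Lambda_\eps(v)=\int_{\mathcal G_\eps}\sqrt{\kappa/\eps}\,dx\,ds+\int_{\Sigma\cap\mathcal G_\eps}|w_n|\,dp .
\end{gather*}
For $|v|\le l$, the condition on $Dh$ confines $v$ to a slab of volume at most $Cl^4\sqrt{\kappa\eps}$. The condition on $h$ confines $x$ to a layer of width $Cl^2\eps$. Thus
\[
\limsup_{\eps\to0}\frac1\eps\int_{|v|\le l}\Lambda_\eps\,dv\le Cl^6\int_\Sigma\kappa\,dp .
\]
Fatou's lemma and summation over $l\in\mathbb N$ give \eqref{shadow}.

Now let $(t,x)$ be a point of the gas, or a wall point with $w_n<0$, within distance $\eps$ of a singular point $(t',x')$. Let $H(s)$ and $\tilde H(s)$ be the values of $h$ along the lines through these two points. There is $s^*\le t'$ such that
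\[
\tilde H(s^*)=\tilde H'(s^*)=0,\qquad \tilde H\ge0\ \text{ on }[s^*,t'] .
\]
The two lines are parallel and $C\jv\eps$ apart. Hence $|H-\tilde H|\le C\jv\eps$, and near the wall $H'-\tilde H'=o(\sqrt\eps)$.

Let $s_0$ be the point of $[t_b,t]$ nearest to $s^*$. Either $|s_0-s^*|\le\eps$, or $s_0=t_b>0$ and $H(s_0)=0$. In both cases $|H(s_0)|\le C\jv\eps$. Evaluate $\kappa$ on the first line at time $s_0$, and put $\tau=\sqrt{\eps/\kappa}$. For small $\eps$ we have $\tau\ge\eps$, and $\kappa$ varies by at most a factor $2$ at all the points used below. We claim that
\begin{equation}\label{claim}
|H'(s_0)|\le C\jv^2\sqrt{\kappa\eps}.
\end{equation}
If $|s_0-s^*|\le2\tau$, this follows from $\tilde H'(s^*)=0$ and the bound on $D^2h$. Otherwise $s_0=t_b>s^*+2\tau$, so $H(s_0)=0$ and $H'(s_0)\ge0$. The time $s_0-\tau$ then lies in $[s^*,t']$, and so
\[
-C\jv\eps\le H(s_0-\tau)\le-\tau H'(s_0)+C\kappa\jv^2\tau^2 .
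\]
This proves \eqref{claim}. By Taylor's formula, if $C_1$ is large, the line through $(t,x)$ lies in $\mathcal G_\eps$ at all times $s\in[0,T]$ with $|s-s_0|\le\tau$.

The integral of $\sqrt{\kappa/\eps}\,\mathbf 1_{\mathcal G_\eps}$ along this line is therefore at least $1/2$. Fubini's theorem gives the bound on the bad subset of $\Omega_t$.

Finally, consider the flight ending at a bad wall point. If it lasts at least $\tau$, the same integral over the flight alone is at least $1/2$. Different flights are disjoint, so these end points are controlled by the first term of $\Lambda_\eps$. If it lasts less than $\tau$, its end point lies in $\mathcal G_\eps$, and such points are controlled by the second term.
\end{proof}

\subsection{Bounds on the variation}
We return to a general body satisfying \ref{a0}. For a function on $\Sigma$, write $[j]=\int_\Sigma e^{-\lambda t}|\nabla_pj|$, with the variation taken in the fixed charts.

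\begin{prop}\label{prop:BV}
Suppose $|g_0|\le Ae^{-\beta|v|^2}$, $|S|\le A\jv e^{-\beta|v|^2}$ and $|j|\le A$. Put $\mathcal V=\int\mu|\nabla_xg_0|+\iint\mu|\nabla_xS|$. Then $g=\cT[g_0,S,j]$ satisfies
\begin{gather}
\sup_t\int\mu|\nabla_xg(t)|+\iint\rho\mu|\nabla_xg|\le C\mathcal V+C[j]+C_\lambda,\label{BVa}\\
[Jg]\le C\mathcal V+C\lambda^{-1}[j]+C_\lambda .\label{BVb}
\end{gather}
\end{prop}

\begin{proof}
In Steps 1--3 the data are smooth, $g_0$ and $S$ have compact support away from the wall, and $j$ vanishes near $t=0$. In Steps 1 and 2 the body is smooth as well, and the constants depend on it only through \ref{a0} and $\int|\II|\,dS$.

\smallskip\noindent\emph{Step 1: regular points.}
Fix $v$. The regular points form a relatively open set. By the implicit function theorem, $g$ is locally Lipschitz on this set. No jump arises where $t_b$ becomes positive, since both $g_0$ and $j$ vanish near the initial position of the wall.

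Let $\mathbf g$ be the pointwise $x$-gradient of $g$. As $S$ vanishes near the wall, \eqref{T} gives $D\mathbf g=\nabla_xS$ on almost every flight, with initial value $\nabla_xg_0$. Near the start of a flight on the wall, $g=(\se j)\circ\Psi^{-1}(x-tv)$. The differential of $\Psi$ is $(\dot t,\dot y)\mapsto R\dot y-w\dot t$, and its inverse has norm at most $C\jv/|w_n|$. Hence
\[
|\mathbf g^+||w_n|\le C\jv e^{-2\beta|v|^2}\big(|\nabla_pj|+|j|\big).
\]
Lemma~\ref{lem:L1} now yields
\begin{equation}\label{reg}
\sup_t\int\mu|\mathbf g|+\iint\rho\mu|\mathbf g|\le2\mathcal V+C[j]+C,\qquad
\int_{\Gamma^-}\mu|\mathbf g|\,d\gamma\le\mathcal V+C\lambda^{-1}[j]+C .
\end{equation}

Put $\ell(p,v)=\sa\,g^-\max\{-w_n,0\}$, so that $Jg=\int\ell\,dv$. Near a regular wall point, $g$ is a function of $x-tv$ alone. So at such points
\begin{equation}\label{ell}
|\nabla_p\ell|\le C\jv|\mathbf g||w_n|+C(1+|\II|)\jv^2e^{-\beta|v|^2}.
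\end{equation}

\smallskip\noindent\emph{Step 2: jumps.}
Fix $t$, $v$ and a unit vector $e$. If the segment $[x,x+\eps e]$ consists of regular points, we estimate $g(t,x+\eps e)-g(t,x)$ by integrating $\mathbf g$ along it. If it lies inside the body, the difference is zero. In the remaining cases the segment meets the wall or $x$ is $\eps$-bad, and we use $|g|\le C\jv e^{-\beta|v|^2}$. By Lemma~\ref{lem:shadow},
\[
\int_{\R^3}\mu|g(t,x+\eps e)-g(t,x)|\,dx\le\eps e^{\eps}\int_{\R^3}\mu|\mathbf g|\,dx+C\jv e^{-\beta|v|^2/2}\big(\eps+\Lambda_\eps(v)\big).
\]
Divide by $\eps$ and take the lower limit. Then integrate in $v$, either at fixed $t$ or against $\rho\,dt$. By \ref{b1}, \eqref{shadow} and \eqref{reg}, we obtain \eqref{BVa}.

For $\ell$ we argue in the same way, along coordinate segments of length $\eps$ in a chart of $\Sigma$. If the segment contains no singular point, then either $\ell$ vanishes on it or \eqref{ell} applies. Otherwise both end points are $C\eps$-bad, and at each of them we use $|\ell|\le C\jv e^{-\beta|v|^2}\max\{-w_n,0\}$. Lemma~\ref{lem:shadow} gives
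\[
[\ell(\cdot,v)]\le C\int_{\{w_n<0\}}e^{-\lambda t}\jv|\mathbf g||w_n|\,dp+C\jv^2e^{-\beta|v|^2}\big(1+\Lambda(v)\big).
\]
On the wall $e^{-\lambda t}\jv\le C\mu$. Integrating in $v$ and using \eqref{shadow} and \eqref{reg} proves \eqref{BVb}.

\smallskip\noindent\emph{Step 3: general bodies.}
Let $d_k$ be mollifications of $d$, and let $K_k=\{d_k\le0\}$. For large $k$ these smooth bodies satisfy \ref{a0} with constants independent of $k$.

In a flow box with coordinates $(y',r)$ and $N=\partial_r$, write $\partial K_k=\{r=r_k(y')\}$. Differentiating $d_k(y',r_k(y'))=0$ twice shows that $|\nabla r_k|\le C$ and $\nabla^2r_k\le C\,\mathrm{Id}$. The Hessian of a concave function has mass locally controlled by the Lipschitz constant. Therefore
\[
\sup_k\int_{\partial K_k}|\II|\,dS<\infty .
\]
The $r_k$ converge uniformly and are uniformly semiconcave, so their gradients converge almost everywhere. The normals therefore converge almost everywhere too.

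Identify $\partial K_k$ with $\partial K$ along the orbits of $N$, and let $g_k$ be the solution outside $K_k$ with the same data. On a line that crosses the wall only transversally, the starting times of the flights converge, because $d_k\to d$ uniformly. Thus $g_k(t)\to g(t)$ almost everywhere.

The incoming traces also converge at almost every point of $\Gamma^-$. Indeed, the normals converge, so by Lemma~\ref{lem:return} the approximating flights have duration bounded below, and the same argument applies. By dominated convergence, $Jg_k\to Jg$ in $L^1(\Sigma)$. Now \eqref{BVa} and \eqref{BVb} pass to the limit by \ref{b1}.

\smallskip\noindent\emph{Step 4: general data.}
Cut off $g_0$ and $S$ in $t$, in $v$, at spatial infinity and near the wall, and then mollify. The layer $\{0<d<\eps\}$ has volume $O(\eps)$, so in the limit this increases $\mathcal V$ by at most $C_\lambda$. Likewise, cut off $j$ near $t=0$ and mollify it in the charts. The limiting variation is at most $C[j]+C_\lambda$.

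The approximate data obey the pointwise bounds with $2A$ in place of $A$. By Lemma~\ref{lem:L1}, the corresponding solutions converge in $L^1(\mu)$ at each time, and their fluxes converge in $L^1(\Sigma)$. Apply \ref{b1} once more.
\end{proof}

\begin{cor}\label{cor:BV}
If $\cN_\beta(g_0)\le A$, the solution of the truncated problem satisfies $\sup_{t\le T}\cN_{\beta/2}(g(t))\le C$.
\end{cor}

\begin{proof}
The operators $Q$ and $\Pi$ commute with translations in $x$, and $\Pi$ does not increase differences. Applying \eqref{Q2} to difference quotients gives
\[
\iint\mu|\nabla_xQ(\Pi g,\Pi g)|\le C\lambda^{-1/2}\iint\rho\mu|\nabla_xg|,\qquad [\Pi j]\le[j].
\]
Let $(g_k,j_k)$ be the iterates of \eqref{iter} starting from $(0,0)$. Put $a_k=\lambda^{-1/4}\iint\rho\mu|\nabla_xg_k|+[j_k]$. Proposition~\ref{prop:BV} gives $a_{k+1}\le C\lambda^{-1/4}a_k+C_\lambda$, so $a_k$ is bounded for a fixed large $\lambda$. By \ref{b1}, the fixed point obeys the same bound. Applying \eqref{BVa} to the fixed point finishes the proof.
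\end{proof}

\section{Proof of Uniqueness}\label{sec:uniq}

We now compare two motions $q_1,q_2\in\cA_L$. Let $\delta$ be as in Theorem~\ref{thm:boltz}, and let $\delta_\pos=|X_1-X_2|+|R_1-R_2|$. Then
\begin{equation}\label{pos}
\delta_\pos(t)\le\delta_\pos(0)+C\int_0^t\delta\,ds .
\end{equation}
We map one gas domain onto the other by a diffeomorphism that is rigid near the body. This device is familiar from fluid-solid problems \cite{IW,GS}. We leave the variable $v$ unchanged, so that $Q$ is unaffected and only $x$-derivatives appear.

\begin{prop}\label{prop:stab}
Let $(f_i,j_i)$ solve the truncated problem for $q_i$, with the same caps and wall law, and with $\cN_\beta(f_i(0))\le A$. There is $\delta_0>0$, depending only on $K$ and $L$, such that if $\delta_\pos\le\delta_0$ on $[0,t]$, then
\begin{equation}\label{stab}
\int e^{-\jx}|f_1-f_2|(t)+\int_0^t\big(|G_1-G_2|+|G_{\rot,1}-G_{\rot,2}|\big)ds\le C\Delta+C\int_0^t\delta\,ds .
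\end{equation}
Here $\Delta=\delta_\pos(0)+\int e^{-\jx+\beta|v|^2/2}|f_1-f_2|(0)$.
\end{prop}

\begin{proof}
All integrals in time are over $[0,t]$. Let $\eta\in C_c^\infty(\R^3)$ equal $1$ on a ball that contains both bodies at all times, and define
\[
\Theta_s(x)=x+\eta(x)\big(X_2+R_2R_1^T(x-X_1)-x\big).
\]
Then $|\Theta-x|+|\nabla\Theta-\mathrm{Id}|\le C\delta_\pos$ and $|\partial_s\Theta|\le C\delta$. If $\delta_0$ is small, $\Theta_s$ is a diffeomorphism of $\R^3$ that takes $\chi_1(s,y)$ to $\chi_2(s,y)$ for $y\in K$. The maps $x+\theta(\Theta_s(x)-x)$, $0\le\theta\le1$, are diffeomorphisms as well.

We use the weight $\mu$ with $b=\beta/16$. Interpolating along these maps and using Corollary~\ref{cor:BV} gives
\begin{equation}\label{shift}
\int\mu|f_2\circ\Theta-f_2|(s)\le C\delta_\pos(s).
\end{equation}

Put $\tilde f_2=f_2\circ\Theta$ and $g=f_1-\tilde f_2$. For almost every $v$, each $f_i$ is locally $BV$ in $(s,x)$ up to the wall. The space derivatives are controlled by Corollary~\ref{cor:BV}, and the time derivative by the equation. By \ref{b2}, in the first gas domain
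\[
Dg=Q(\Pi f_1,\Pi f_1)-Q(\Pi\tilde f_2,\Pi\tilde f_2)-\big(\partial_s\Theta+(\nabla\Theta-\mathrm{Id})v\big)\cdot(\nabla_xf_2)\circ\Theta .
\]
The last term is a measure. Since $\jv\mu\le Ce^{-\jx+\beta|v|^2/4}$, Corollary~\ref{cor:BV} bounds its $\mu$-mass by $C\int_0^t\delta$. Put $P=\iint\rho\mu|g|$. By \eqref{Q2} and \eqref{shift}, the quantity $\cI$ of Lemma~\ref{lem:L1} satisfies
\begin{equation}\label{Ibound}
\cI\le C\Delta+C\lambda^{-1/2}P+C\int_0^t\delta\,ds .
\end{equation}

By \ref{b2} and \ref{b3}, $g$ has bounded variation on almost every flight of $q_1$. Its end value at $(p,v)$ is the difference of the traces of $f_1$ and $f_2$ at the same body point $p$. At that point
\[
|u_1-u_2|\le C\delta,\qquad |w_{n,1}-w_{n,2}|\le C\jv\delta .
\]
Where $w_{n,1}$ and $w_{n,2}$ are both positive, $g=\se_1\Pi j_1-\se_2\Pi j_2$. Where $w_{n,1}>0\ge w_{n,2}$, we have $w_{n,1}\le C\jv\delta$ and $|g|\le C\jv e^{-\beta|v|^2}$. So Lemma~\ref{lem:L1} applies for the motion $q_1$, with $\zeta=C(|j_1-j_2|+\delta)$.

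Subtracting the two formulas $j_i=Jf_i$ gives
\[
|j_1-j_2|\le C\int_{w_{n,1}<0}|g||w_{n,1}|\,dv+C\delta .
\]
Thus \eqref{L1a} and \eqref{L1b} yield
\[
\|\zeta\|\le C\cI+C\lambda^{-1}\|\zeta\|+C\int_0^t\delta\,ds,\qquad P\le2\cI+C\|\zeta\| .
\]
All these quantities are finite. For large $\lambda$, combining with \eqref{Ibound} bounds $\cI$, $\|\zeta\|$ and $P$ by the right side of \eqref{stab}. By Lemma~\ref{lem:L1}, the same bound holds for $\int\mu|g(t)|$ and for $\int_{\Gamma^\pm}\mu|g|\,d\gamma$.

The first of these, with \eqref{shift} and \eqref{pos}, controls $f_1-f_2$. The second controls the forces, because \eqref{drag} gives
\[
|G_1-G_2|+|G_{\rot,1}-G_{\rot,2}|\le C\int_{\partial K}\!\int_{\R^3}\jv|g||w_{n,1}|\,dv\,dS+C\delta .\qedhere
\]
\end{proof}

Without collisions, the time integrals of the force and torque are Lipschitz in the motion even when the data have no regularity.

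\begin{prop}\label{prop:dual}
Let $B\equiv0$, and let $q_1,q_2\in\cA_L$ have the same initial position. Let $f_i$ solve \eqref{gas}--\eqref{bc} for $q_i$, with the same $f_0$ satisfying \ref{a2}. There is $\delta_0>0$, depending only on $K$, $L$ and $T$, such that if $\delta_\pos\le\delta_0$ on $[0,t]$, then
\[
\Big|\int_0^t(G_1-G_2)\,ds\Big|+\Big|\int_0^t(G_{\rot,1}-G_{\rot,2})\,ds\Big|\le C\int_0^t\delta\,ds .
\]
\end{prop}

\begin{proof}
Choose $\beta\le\min\{1/8,\beta_0/3\}$, and choose $r\ge1$ so that both bodies stay in $\{|x|\le r\}$. Let $\varphi_0$ be the positive or negative part of a component of $v$ or of $x\times v$. Put $\varphi=\min\{\varphi_0,r\jv\}$. Then $D\varphi=0$ and $|\nabla_x\varphi|\le|v|$, and $\varphi=\varphi_0$ on both walls.

For either motion, consider the backward problem on $[0,t]$,
\[
D\psi=0,\qquad \psi(t)=\varphi,\qquad \psi^-(p,v)=\bar\psi(p):=\int_{w_n>0}\psi^+Mw_n\,dv .
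\]
Set $g(s,x,v)=e^{-2\beta|v|^2}\psi(t-s,x,-v)$. The backward problem says exactly that $g$ solves the collisionless problem for the reversed motion $q(t-s)$, with the adjoint pair in \eqref{law}. We extend the reversed motion to $[0,T]$ with constant velocities, so that all constants are independent of $t$. By Proposition~\ref{prop:fixed}, $\psi$ exists and $0\le\bar\psi\le C$. Hence $g$ solves a truncated problem with fixed caps.

The initial value of $g$ is $e^{-2\beta|v|^2}\varphi(x,-v)\mathbf 1_{\Omega_t}$, so $\cN_\beta(g(0))\le C$. For the two motions, these initial values differ only on a set of positions of volume at most $C\delta_\pos(t)$. Proposition~\ref{prop:stab} and \eqref{pos} therefore give
\begin{equation}\label{psi}
\int e^{-\jx-2\beta|v|^2}|\psi_1-\psi_2|(0)\le C\int_0^t\delta\,ds .
\end{equation}

The function $\psi-\varphi$ vanishes at time $t$. It also vanishes on lines that miss the body, so it is supported in $\{|x|\le C\jv\}$. On the wall, $\int f\psi\,w_n\,dv=j\bar\psi-\bar\psi j=0$. Applying \eqref{green} to $f(\psi-\varphi)$ gives
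\[
\int_0^t\!\int_{\partial\Omega_s}\!\int\varphi_0\,w_nf\,dv\,dS\,ds=\int f_0\,\big(\psi(0)-\varphi\big).
\]
On $\{|x|\le C\jv\}$ we have $f_0\le Ce^{-\jx-2\beta|v|^2}$. By \eqref{psi}, the values of the left side for the two motions differ by at most $C\int_0^t\delta$.

Since the net mass flux vanishes,
\[
G=-\int_{\partial\Omega_t}\!\int v\,w_nf\,dv\,dS,\qquad G_\rot+X\times G=-\int_{\partial\Omega_t}\!\int(x\times v)\,w_nf\,dv\,dS .
\]
So we have the desired bound for $\mathcal P(t)=\int_0^tG\,ds$ and for $\int_0^t(G_\rot+X\times G)\,ds$. The bound for $\int_0^tG_\rot\,ds$ follows from \eqref{pos} and the identity $\int_0^tX\times G\,ds=X(t)\times\mathcal P(t)-\int_0^tV\times\mathcal P\,ds$.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorems~\ref{thm:free} and \ref{thm:boltz}, and of Theorem~\ref{thm:boltz}(c)]
Two solutions on $[0,T]$ lie in a common class $\cA_L$ and solve a common truncated problem. Write \eqref{newton} as
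\begin{equation}\label{integ}
V(t)=V_0+\frac1{m_0}\int_0^t(F+G)\,ds,\qquad \omega(t)=I(t)^{-1}\Big(I(0)\omega_0+\int_0^t(F_\rot+G_\rot)\,ds\Big).
\end{equation}
In the setting of Theorem~\ref{thm:boltz} we use Proposition~\ref{prop:stab}. In the setting of Theorem~\ref{thm:free} the data coincide, so $\Delta=\delta(0)=0$, and we use Proposition~\ref{prop:dual}. Together with \ref{a1} and \eqref{pos}, either proposition gives
\[
\delta(t)\le C\big(\delta(0)+\Delta\big)+C\int_0^t\delta\,ds
\]
for as long as $\delta_\pos\le\delta_0$. By Gronwall's inequality, $\delta\le C(\delta(0)+\Delta)$ on that interval.

If $\delta(0)+\Delta$ is small, continuity shows that the interval is all of $[0,T]$. Part (c) then follows from \eqref{stab}. If $\delta(0)+\Delta$ is not small, part (c) holds trivially after enlarging the constant. For equal data we get $q_1=q_2$, and then $f_1=f_2$ by Proposition~\ref{prop:fixed}.
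\end{proof}

\section{Proof of Existence}\label{sec:exist}

\subsection{Local solutions and continuation}

\begin{prop}\label{prop:local}
Under the hypotheses of either theorem there is a solution on some interval $[0,T]$. For a fixed body, forces and kernel, $T$ depends only on $A_0$, $\beta_0$ and a bound for $|X_0|+|V_0|+|\omega_0|$.
\end{prop}

\begin{proof}
Take $\beta\le\min\{1/8,\beta_0/2\}$. Consider the motions with the given initial values whose velocities $V,\omega$ have Lipschitz constant at most $L$, where $L\ge1$ and $LT\le1$. Their positions and velocities are bounded independently of $L$. So are the constants
\[
C_M=\sup e^{2\beta|v|^2}M,\qquad A_1=2(A_0+1)\sup\int_{\R^3} e^{-\beta|v|^2}|w|\,dv,\qquad A_2=A_0+C_MA_1+1,
\]
where the suprema run over all possible wall velocities. For each such motion, solve the truncated problem for the direct pair, with caps $A_1$ and $\Phi=A_2e^{-\beta(2-t/T)|v|^2}$. We claim that the truncation is inactive if $T$ is small.

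Where $f<0$ we have $\Pi f=0$, so $Q(\Pi f,\Pi f)\ge0$. Since $f$ is nonnegative at the start of each flight, it follows that $f\ge0$ and $j\ge0$. Next,
\[
\int_0^t\jv e^{-\beta(t-s)|v|^2/T}ds\le T(1+\beta^{-1/2}).
\]
By \eqref{Q1}, whose constant is uniform for exponents in $[\beta,2\beta]$, the integral in \eqref{T} is at most $e^{-\beta(2-t/T)|v|^2}$ for small $T$. Hence $f\le\Phi$. Finally, Lemma~\ref{lem:return} gives
\[
j\le\frac{A_1}2+C_MA_1\int_{|w_n|\le CLT\jv^2}e^{-2\beta|v|^2}|w|\,dv\le A_1
\]
if $LT$ is small. This proves the claim.

The forces $G$ and $G_\rot$ are bounded independently of $L$. Define new velocities by the right sides of \eqref{integ}. Their Lipschitz constants are bounded independently of $L$, and we choose $L$ larger than this bound. We then choose $T$ so small that the claim holds and $\delta_\pos\le\delta_0$ for any two motions in the class.

The class is complete in the uniform norm of $(V,\omega)$, and it is mapped into itself. By Proposition~\ref{prop:stab} or Proposition~\ref{prop:dual}, the new velocities of two motions differ at time $t$ by at most $C\int_0^t\delta\,ds$. Some iterate of the map is therefore a contraction, and its fixed point is a solution. The value of $\cN_\beta(f_0)$ affects only which iterate is needed, and not $T$.
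\end{proof}

By Corollary~\ref{cor:BV}, the hypotheses of Theorem~\ref{thm:boltz} hold again at each later time. Those of Theorem~\ref{thm:free} do so by definition. With uniqueness, we obtain a maximal solution on $[0,T^*)$ in both cases.

Let $U=|V|+|\omega|$, and let $E=\frac12(m_0|V|^2+\omega\cdot I\omega)$ be the kinetic energy of the body. By \eqref{newton} and \eqref{drag},
\begin{equation}\label{energy}
\dot E=V\cdot F+\omega\cdot F_\rot-\int_{\partial\Omega_t}\!\int(u\cdot w)\,w_nf\,dv\,dS .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:boltz}(a) and (b)]
Suppose $T^*<\infty$ and $f\le Ae^{-\beta'|v|^2}$ on $[0,T^*)$. Then $j\le C(1+U)$, so the outgoing molecules contribute at most $CU(1+U)$ to \eqref{energy}. For the incoming ones we use $u\cdot w\le|v|^2/4$, and they contribute at most $C(1+U)$. By \ref{a1} and Gronwall's inequality, $|X|^2+E$ is bounded on $[0,T^*)$.

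Proposition~\ref{prop:local}, applied at a time close to $T^*$, now extends the solution beyond $T^*$. This contradiction proves (b). Part (a) follows from (b) and uniqueness.
\end{proof}

The same argument proves the criterion (b) under the hypotheses of Theorem~\ref{thm:free}.

\subsection{Global solutions without collisions}
We use the entropy production at the wall, due to Darroz\`es and Guiraud \cite{DG}. We combine it with a multiplier that is linear in $v$, as in the trace estimates of \cite{Mi}.

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Suppose $T^*<\infty$. We show that $j$ is bounded on $[0,T^*)$. Then \eqref{T} gives a Gaussian bound for $f$, which contradicts the continuation criterion. Below, $C$ depends only on the data and on $T^*$.

Split the density as $f=\ffr+\frec$, where $\ffr=\cT[f_0,0,0]$ and $\frec=\cT[0,0,j]$. These describe the molecules that have not, and have, hit the body. At each point at most one of them is nonzero, and $\ffr\le A_0e^{-\beta_0|v|^2}$. On each compact subinterval of $[0,T^*)$, $\frec$ has a Gaussian bound and is supported where $|x|$ is at most a multiple of $\jv$. So the integrals below converge.

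\smallskip\noindent\emph{Step 1: entropy.}
Define
\begin{gather*}
Z=1+|X|^2+E+\int\big(\jx+\tfrac12|v|^2\big)\frec,\qquad Y=Z+\int\frec\log\frec,\\
\mathcal D=\int_{\partial\Omega_t}\!\int_{w_n<0}\Big(f\log\frac f{jM}-f+jM\Big)|w_n|\,dv\,dS\ge0 .
\end{gather*}
We use Young's inequality
\begin{equation}\label{young}
as\le s\log s-s+e^a\qquad(s\ge0,\ a\in\R).
\end{equation}
With $a=-\jx/2-|v|^2/4$, it gives $Y\ge Z/2-C$.

Differentiate $Y$ using \eqref{green} and \eqref{energy}. The bulk terms, the term $2X\cdot V$ and the external forces contribute at most $CZ$. In the wall term we replace $\frec$ by $f$. The error is
\[
\int_{\partial\Omega_t}\!\int_{w_n<0}\ffr\big(\log\ffr+\jx+\tfrac12|v|^2\big)|w_n|\,dv\,dS\le C(1+|X|)(1+U)\le CZ .
\]
Now $\frac12|v|^2-u\cdot w=\frac12|w|^2+\frac12|u|^2$ and $\int fw_n\,dv=0$. So the remaining wall terms add up to
\[
\int_{\partial\Omega_t}\!\int f\big(\log f+\jx+\tfrac12|v|^2-u\cdot w\big)w_n\,dv\,dS=\int_{\partial\Omega_t}\!\int f\log\frac fM\,w_n\,dv\,dS=-\mathcal D .
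\]
Therefore $\dot Y+\mathcal D\le CZ\le C(Y+C)$, and
\begin{equation}\label{step1}
\sup_{t<T^*}Z+\int_0^{T^*}\mathcal D\,dt\le C .
\end{equation}
In particular, $X$, $V$ and $\omega$ are bounded.

\smallskip\noindent\emph{Step 2: the total number of impacts.}
Let $\tilde N(t,x)=RN(R^T(x-X))$, and apply \eqref{green} to $(v\cdot\tilde N)\frec$. We have $|v\cdot\tilde N|+|D(v\cdot\tilde N)|\le C\jv^2$, and no acceleration appears here. By \eqref{step1}, the bulk terms are bounded. Replacing $\frec$ by $f$ on the wall costs a bounded amount, and so
\[
\int_0^t\!\int_{\partial\Omega_s}\!\int(w\cdot\tilde N)\,w_nf\,dv\,dS\,ds\le C\qquad(t<T^*).
\]
The inner integral equals
\[
\sqrt{2\pi}\,(\tilde N\cdot n)\,j-\int_{w_n<0}(w\cdot\tilde N)(f-jM)|w_n|\,dv ,
\]
and $\tilde N\cdot n\ge c$ by \eqref{ext}.

For any function $a$ of $(p,v)$, inequality \eqref{young} with $s=f/(jM)$ gives
\begin{equation}\label{DV}
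\int_{\partial\Omega_t}\!\int_{w_n<0}a\,(f-jM)|w_n|\,dv\,dS\le\mathcal D+\int_{\partial\Omega_t}j\int_{w_n<0}(e^a-1-a)M|w_n|\,dv\,dS .
\end{equation}
Take $a=\theta\,w\cdot\tilde N$ with $0<\theta\le1$, and divide by $\theta$. The right side becomes at most $\mathcal D/\theta+C\theta\int j\,dS$. For small $\theta$, we conclude from \eqref{step1} that
\[
\int_0^{T^*}\!\!\int_{\partial K}j\,dS\,dt\le C .
\]

\smallskip\noindent\emph{Step 3: continuity of the velocities.}
Taking $a=|w|$ in \eqref{DV} gives $|G|+|G_\rot|\le C\mathcal D+C\int j\,dS$. This is integrable on $(0,T^*)$. By \eqref{integ}, $V$ and $\omega$ are uniformly continuous on $[0,T^*)$. Let $\varpi(\tau)$ be their modulus of continuity.

\smallskip\noindent\emph{Step 4: the pointwise bound.}
Let $j^*(t)$ be the essential supremum of $j$ up to time $t$, with $j^*(t)=0$ for $t\le0$. It is finite for $t<T^*$. Divide the incoming molecules into three groups: those that never hit the body before, those emitted more than a time $\tau$ ago, and those emitted more recently. Lemma~\ref{lem:return} applies to the last group, and we get
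\[
j^*(t)\le C+Cj^*(t-\tau)+Cj^*(t)\,\sup\int_{|w_n|\le C\jv^2(\tau+\varpi(\tau))}e^{-|v|^2/4}|w|\,dv .
\]
The supremum, taken over the wall, tends to zero with $\tau$. Fix $\tau$ so that the last term is at most $j^*(t)/2$. Then $j^*(t)\le C+Cj^*(t-\tau)$, and finitely many iterations bound $j$ on $[0,T^*)$. Hence $T^*=\infty$.
\end{proof}

\end{document}
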